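\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\algnewcommand\Input{\item[\textbf{Input:}]}
\algnewcommand\Output{\item[\textbf{Output:}]}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{claim}[equation]{Claim}
\newtheorem{definition}[equation]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\en}{\mathcal{E}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Sieve}{\mathsf{Sieve}}
\newcommand{\Scan}{\mathsf{Scan}}
\newcommand{\Alarm}{\mathsf{Alarm}}
\newcommand{\Main}{\mathsf{Main}}
\newcommand{\Pilot}{\mathsf{Pilot}}
\newcommand{\Master}{\mathsf{Master}}

\title{Tight space bounds for $\ell_2$ heavy hitters\\ in partially random order streams}
\author{Claude}
\date{Autonomous unpublished manuscript}

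\begin{document}
\maketitle

\begin{abstract}
An item in a stream of length $n$ is an $\ell_2$ $\epsilon$-heavy hitter if its squared frequency is at least $\epsilon F_2$, where $F_2$ is the sum of all squared frequencies. In a \emph{partially random order} stream, the heavy hitters occupy random positions and an adversary arranges everything else. Velusamy and Yu [2025] found the heavy hitters of such streams in the optimal $O(\epsilon^{-1}\log n)$ bits of space under three conditions: $\epsilon=\Omega(2^{-\sqrt{\log n}})$, the value of $F_2$ is known in advance, and a random oracle is available. They asked whether the knowledge of $F_2$ is necessary.

We remove all three conditions. For every $\epsilon$ and every failure probability $\delta\ge 1/\poly(n)$, we give an algorithm that uses
\[
O\left(\left(\tfrac1\epsilon+\log\tfrac1\delta\right)\log n\right)
\]
bits, and we prove that this is optimal in all three parameters. In particular, once $\epsilon\le 1/\log n$, polynomially small error comes at no extra cost. The algorithm also estimates frequencies with the tail guarantee of \textsf{CountSketch}. It does so for every item that satisfies a deterministic evenness condition, however the other items are arranged.
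\end{abstract}

\section{Introduction}

Finding the frequent items of a data stream is one of the basic tasks of streaming algorithms. We are given a stream of at most $n$ items from a universe $U$ of size $\poly(n)$, and $f_x$ denotes the number of occurrences of $x$. Under the $\ell_1$ guarantee, the goal is to find the items that make up an $\epsilon$ fraction of the stream. The deterministic algorithm of Misra and Gries \cite{MG82} does this in $O(\epsilon^{-1}\log n)$ bits, which is the space needed to write down the answer.

The $\ell_2$ guarantee asks for every item with $f_x^2\ge\epsilon F_2$, where $F_2=\Vert f\Vert_2^2$. Such an item may account for a vanishing fraction of the stream, so it is much harder to find. The \textsf{CountSketch} of Charikar, Chen, and Farach-Colton \cite{CCF04} uses $O(\epsilon^{-1}\log^2 n)$ bits, and this is optimal when deletions are allowed \cite{JST11}. For insertion-only streams, Braverman, Chestnut, Ivkin, and Woodruff \cite{BCIW16} broke this bound. Their subsequent work with Nelson and Wang \cite{BPTree} gave the \textsf{BPTree} algorithm, which fails with probability $\delta$ and uses $O(\epsilon^{-1}\log(1/(\epsilon\delta))\log n)$ bits. The factor $\log(1/(\epsilon\delta))$ comes from independent repetition. When $\epsilon$ or $\delta$ is polynomially small, it cancels the whole gain over \textsf{CountSketch}.

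Randomness in the order of the stream helps. For uniformly random order, Braverman, Garg, and Woodruff \cite{BGW20} obtained $O(\epsilon^{-1}\log n)$ bits for $\epsilon=\Omega(2^{-\sqrt{\log n}})$. Braverman et al.\ \cite{BGL24} observed that their algorithm for the needle problem only needs the needle to be in random order, provided that all other frequencies are $O(\log n)$. Velusamy and Yu \cite{VY25} treated general \emph{partially random order} streams, in which only the heavy hitters are placed at random. They matched the bound of \cite{BGW20} in the same range of $\epsilon$, assuming a random oracle and advance knowledge of $\Vert f\Vert_2$. They left open whether the last assumption can be dropped or whether it hides a lower bound. In this paper we determine the space complexity of the problem in their model.

\subsection{Our results}

Our main theorem is the following. The model is defined formally in Section~\ref{sec:defs}.

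\begin{theorem}[Partially random order streams]\label{thm:main}
For every $n$, every $\epsilon\in(0,1]$, and every $\delta\in(0,1/10]$, there is a single-pass algorithm that uses
\[
O\left(\left(\tfrac1\epsilon+\log\tfrac1\delta\right)\log\tfrac n\delta\right)
\]
bits and has the following guarantee. On any partially random order stream of length at most $n$, with probability at least $1-\delta$, it reports every $\ell_2$ $\epsilon$-heavy hitter and no item that is not an $\ell_2$ $\epsilon/2$-heavy hitter. The algorithm is given neither the $\ell_2$ norm nor the exact length of the stream, and the space bound includes all the random bits that it stores.
\end{theorem}

For $\delta=1/10$ the space is $O(\epsilon^{-1}\log n)$ for every $\epsilon$. This answers the question of \cite{VY25}. For $\epsilon$ below the range of \cite{BGW20}, the bound is to our knowledge new even for uniformly random order. For $\epsilon\le1/\log n$ and $\delta=1/\poly(n)$, it saves a full factor of $\log n$ over \textsf{BPTree}.

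Theorem~\ref{thm:main} follows from a statement about fixed streams. We call an item \emph{$B$-even} if every interval of the stream contains its proportional share of the occurrences of that item, up to a relative error of $1/2$ plus an additive error of $B$. A randomly placed item is $O(\log n)$-even with high probability. Let $f_{-k}$ denote $f$ with its $k$ largest entries set to zero.

\begin{theorem}[Evenly distributed items]\label{thm:even}
For all integers $k\ge1$ and $B\ge\log n$, there is a single-pass algorithm that uses $O(kB)$ bits and outputs a vector $\hat f$ with $O(k)$ nonzero entries and $0\le\hat f\le f$. On every stream of length at most $n$, with probability at least $1-2^{-\min\{k,B\}}$,
\[
\hat f_x\ \ge\ f_x-\frac{\Vert f_{-k}\Vert_2}{\sqrt k}\qquad\text{for every $B$-even item $x$.}
\]
\end{theorem}

In a uniformly random order stream, all items are even with high probability. There Theorem~\ref{thm:even} gives the full point-query guarantee of \textsf{CountSketch}, with high probability, in $O(k+\log n)$ words instead of $O(k\log n)$.

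Finally, we show that Theorem~\ref{thm:main} is tight for all $\delta\ge1/\poly(n)$.

\begin{theorem}[Lower bound]\label{thm:lower}
Fix a constant $c\ge1$, and let $|U|\ge n^2$, $1/n\le\epsilon\le1/2$, and $n^{-c}\le\delta\le1/10$. Any algorithm with the guarantee of Theorem~\ref{thm:main} uses $\Omega((\epsilon^{-1}+\log(1/\delta))\log n)$ bits. This holds even if it has a random oracle and may report any $\epsilon/256$-heavy hitter.
\end{theorem}

The second term is the cost of not knowing $F_2$. Its proof adapts the lower bounds for $F_2$ estimation of Braverman and Zamir \cite{BZ25} and of Swartworth, Woodruff, and Zhou \cite{SWZ26}. We make no claim about heavy hitters that are placed adversarially, and we have not optimized the update time.

\section{Technical overview}

Suppose for now that we know a threshold $T$ with $F_2\le kT^2$, and that we want the even items of frequency about $T$. There can be $k$ of them, so each must be found with probability $1-O(1/k)$. The algorithm of \cite{VY25} runs many sample-and-check attempts and lets each one store a short hash value. A heavy hitter is missed if too many of its attempts are unlucky, and this is what limits $k$. We arrange instead that every item is examined once, by a test that cannot overlook it.

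\subsection{Warmup: one heavy item in one window}

Let $B=\Theta(\log n)$. Cut the stream into about $T/B$ windows, so that each heavy hitter occurs about $B$ times in \emph{every} window. Hash the universe into about as many parts, and examine one part in each window. Testing different hashed parts of the universe at different times is also the starting point of \cite{BGW20,BGL24,VY25}.

A typical part has second moment $O(kB^2)$ in a typical window, and we need its items that occur about $B$ times. The Misra--Gries algorithm would use $kB$ counters. Our budget is $O(kB)$ bits, so we can afford only a constant number of bits per counter.

We therefore pass the elements through a cascade of filters. Stage $j$ is a row of hashed counters that saturate at $\Theta(4^j)$ and are cleared periodically. It absorbs an element if the counter of that element is not saturated, and forwards it otherwise. The bound on the second moment forces the number of forwarded elements to drop by a factor of four at each stage. Later stages can then be much smaller, and a Misra--Gries table with $O(k)$ full identities suffices at the end. The number of occurrences that an item can lose in the cascade is bounded \emph{deterministically}. Bad hash functions can only cause an overflow, which we detect.

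Multistage filters and saturating counters are familiar in network measurement \cite{EV03,ColdFilter}, and short signatures were used for large frequency moments in \cite{BKSV14}. What we need here is the analysis under an $\ell_2$ hypothesis, which gives $O(kB)$ bits in total.

\subsection{General streams}

A light item can imitate a heavy hitter for many windows. As in sample-and-hold and lossy counting \cite{EV03,MM02}, we keep each candidate in a table until it has a window with too few occurrences. An item of frequency $f_y$ is admitted with probability $O(f_y/T)$ and stays for an $O(f_y/T)$ fraction of the time. So the table holds $O(k)$ items on average, by the same calculation as in \cite{VY25}.

An average bound is not enough. The adversary can overload a constant fraction of the windows, and a heavy hitter whose part is examined in such a window is lost. We must pause in those windows. But if pauses depended on the parts being examined, the schedule would be correlated with a hash function that has only limited independence. We let a separate \emph{pilot} process decide when to pause. It imitates the real process on freshly sampled parts, so its schedule is independent of the real partition, and a martingale argument shows that it predicts the real load.

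\subsection{Unknown norm}

We never track $F_2$. For the current guess $T$, we run the procedure above repeatedly with doubling window lengths. We double $T$ when a sketch of the current run shows that the run contains too much noise. Any even item is either found or sees the guess doubled within $O(T)$ of its own occurrences. These losses form a geometric series, so only one guess has to be maintained at a time.

\section{Preliminaries}

\subsection{Problem definitions}\label{sec:defs}

Logarithms are in base two. An item $x$ is an \emph{$\epsilon$-heavy hitter} if $f_x^2\ge\epsilon F_2$. The stream is always independent of the coins of the algorithm.

\begin{definition}[Partially random order streams \cite{VY25}]
A partially random order stream is a random ordering of a fixed multiset in which the occurrences of the $\epsilon$-heavy hitters are assigned to uniformly random distinct positions. The other elements fill the remaining positions in any way, which may depend on the positions of the heavy hitters.
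\end{definition}

\begin{definition}[Even items]
In a stream of length $m$, let $\lambda_x=f_x/m$. The item $x$ is $B$-even if, for every interval $I$ of positions, the number of occurrences of $x$ in $I$ differs from $\lambda_x|I|$ by at most $\lambda_x|I|/2+B$.
\end{definition}

We measure noise by a truncated second moment. The \emph{energy} of a frequency vector $g$ at scale $\tau$ is
\[
\en_\tau(g)=\sum_y\min\{g_y/\tau,1\}^2 .
\]
Note that $\en_\tau(g)\le k+\Vert g_{-k}\Vert_2^2/\tau^2$.

In the algorithmic sections we assume that $k$ and $B$ exceed a large constant and that $B\ge\log n$ is a power of two. We also assume $k\le n$, since otherwise all frequencies can be stored. We put
\[
d=\min\{k,B\},\qquad \eta=2^{-8d},
\]
so that $k\le2^d$. The letter $\kappa$, with or without a subscript, denotes a constant multiple of $k$ that is at least $4k$. A $t$-wise independent hash function from $[D]$ to $[D']$, with $D'$ a power of two, can be stored in $O(t\log(DD'))$ bits. Unless we say otherwise, hash functions are $Ck$-wise independent for a sufficiently large constant $C$. Every call to a subroutine uses fresh randomness.

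\subsection{Concentration bounds}

Let $X$ be a sum of $t$-wise independent $[0,1]$-valued variables with $\E X=\mu$, where $t\ge4$ is even. Bellare and Rompel \cite[Lemma 2.3]{BR94} proved that $\Pr[|X-\mu|\ge a]\le8((t\mu+t^2)/a^2)^{t/2}$. We use the following special case.

\begin{theorem}[Limited independence]\label{thm:BR}
In this setting, $\Pr[|X-\mu|\ge\mu/2+16t]\le2^{-t}$. In particular, for $t=8k$, we have $\mu/2-128k\le X\le2\mu+128k$ with probability at least $1-\eta$.
\end{theorem}

\begin{lemma}\label{lem:mgf}
Let $X$ be a sum of $t$-wise independent indicators with $\E X=\mu$, where $t\ge3\mu+2$ is even. Then $\E[2^{-X}]\le e^{-\mu/4}$.
\end{lemma}

\begin{proof}
Truncating $2^{-X}=\sum_j\binom Xj(-1/2)^j$ after $j=t$ gives an upper bound, and truncating after $j=t-1$ gives a lower bound. The expectations of both truncations are the same as under full independence. Hence $\E[2^{-X}]\le e^{-\mu/2}+(\mu/2)^t/t!$. Since $t-1\ge3\mu+1$, the last term is at most $(\mu/2)2^{-(t-1)}\le(\mu/4)e^{-\mu/2}$. Finally, $1+\mu/4\le e^{\mu/4}$.
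\end{proof}

\begin{lemma}[Random positions are even]\label{lem:even}
If the positions of $x$ form a uniformly random set of size $f_x$, then $x$ is $B$-even with probability at least $1-2n^2e^{-B/5}$.
\end{lemma}

\begin{proof}
The Chernoff bound $\Pr[|X-\mu|\ge s]\le2\exp(-s^2/(2\mu+s))$ holds for sampling without replacement \cite{Hoe63}. For $s=\mu/2+B$ we have $2\mu+s\le5s$, so the bound is at most $2e^{-B/5}$. Take a union bound over the intervals.
\end{proof}

\subsection{Testing for large energy}

We need a test that detects large energy but is not triggered by a few very large coordinates. It is one row of \textsf{CountSketch}. A similar estimator for the tail norm appears in \cite{NS19}.

The test $\Alarm(\kappa,\tau)$ hashes the universe into $M$ buckets, where $M\in[1000\kappa,2000\kappa)$ is a power of two. Each bucket $b$ has its own independent $4$-wise independent sign function and maintains the signed sum $Z_b$ of its frequencies. The alarm \emph{rings} if at least $3\kappa$ buckets have $|Z_b|\ge\tau$ at the end. It uses $O(k\log n)$ bits.

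\begin{lemma}\label{lem:alarm}
There is an absolute constant $C_0$ such that, for every input vector $g$:
\begin{enumerate}
\item If $\en_\tau(g)\ge C_0\kappa$, the alarm rings with probability at least $1-\eta$.
\item If $g'$ is obtained from $g$ by zeroing at most $\kappa$ entries, the alarm rings with probability at most $(\Vert g'\Vert_2^2/(\kappa\tau^2))^\kappa$. In particular, if $\en_\tau(g)\le\kappa/4$, it rings with probability at most $\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first part, apply Theorem~\ref{thm:BR} with $t=2M$ to every set of $M/2$ buckets. Except with probability $2^{-M}$, each such set has energy at least $C_0\kappa/4-32M\ge M$. Then at least half of the buckets have energy at least $2$, and hence $\E[Z_b^2]\ge2\tau^2$. Since $\E[Z_b^4]\le3\E[Z_b^2]^2$, the Paley--Zygmund inequality gives $|Z_b|\ge\tau$ with probability at least $1/12$. These events are independent given the buckets, and their expected number is at least $41\kappa$. So the alarm rings except with probability $2^{-M}+e^{-5\kappa}\le\eta$.

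For the second part, let $Z'_b$ be the sums for $g'$. If the alarm rings, then $|Z'_b|\ge\tau$ for at least $2\kappa$ buckets. An item lies in only one bucket, so any $\kappa$ distinct buckets satisfy $\E\prod_b(Z'_b)^2\le(\Vert g'\Vert_2^2/M)^\kappa$. Markov's inequality, applied to the sum of these products, bounds the probability by
\[
\binom M\kappa\left(\frac{\Vert g'\Vert_2^2}{M\tau^2}\right)^{\kappa}\Big/\binom{2\kappa}{\kappa}\ \le\ \left(\frac{\Vert g'\Vert_2^2}{\kappa\tau^2}\right)^{\kappa}.
\]
For the last sentence, zero the entries that are at least $\tau$, and use $4^{-\kappa}\le\eta$.
\end{proof}

\section{Streaming algorithm for small thresholds}\label{sec:sieve}

This section gives a subroutine for thresholds $\tau=O(B)$. It works for any order of its input.

\begin{lemma}\label{lem:sieve}
For $1\le\tau\le16B$, there is an algorithm $\Sieve(\kappa,\tau)$ that uses $O(kB)$ bits and may stop by \emph{giving up} after any element.
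\begin{enumerate}
\item If $g$ is the frequency vector of the elements it has read, it holds a vector $\hat g$ with $O(k)$ nonzero entries and $g_y-\tau\le\hat g_y\le g_y$ for all $y$. This is true for every outcome of its coins, and also at the moment it gives up.
\item If the whole input has energy at most $\kappa$ at scale $\tau$, it gives up with probability $O(\eta)$.
\end{enumerate}
\end{lemma}

Let $A=2^{16}$. An input of energy at most $\kappa$ has at most $\kappa\tau^2$ distinct items. So if $\tau<32A$, we count exactly and give up when more items than this have appeared. From now on $\tau\ge32A$.

Choose $J\ge1$ so that $\sigma=4^J$ satisfies $\tau/(32A)<\sigma\le\tau/(8A)$. For $j\ge1$, define
\[
L_j=\frac{\kappa\tau^2}{4^{j-1}},\qquad a_j=A4^j,\qquad R_j=\left\lceil\frac{\sigma}{8^j}\right\rceil,\qquad d_j=d+J-j .
\]
For $j\le J$, let $M_j$ be the power of two with $9L_j\le M_jR_ja_j<18L_j$. From $A\sigma/2^j\le R_ja_j\le A\sigma/2^j+A4^j$ we obtain
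\begin{equation}\label{eq:par1}
R_ja_j\le\frac\tau4,\qquad \sum_{j\le J}R_ja_j<\frac\tau2,\qquad L_j\ge32A\kappa\tau4^{J-j},
\end{equation}
\begin{equation}\label{eq:par2}
32\kappa4^{J-j}\le M_j=O(\kappa\tau/2^j),\qquad R_jM_j=O(\kappa16^{J-j}).
\end{equation}

\begin{algorithm}[H]
\caption{$\Sieve(\kappa,\tau)$ for $\tau\ge32A$}
\begin{algorithmic}[1]
\State draw a signature function $s$ from $U$ to a range of size $\Theta((\kappa\tau^2)^2)$, at least $4(\kappa\tau^2)^2$
\State each stage $j\in[J]$ has $M_j$ counters and works in \emph{periods}; at the start of a period it zeroes its counters and draws a fresh $12d_j$-wise independent function $h_j$ from signatures to $[M_j]$
\For{each element $y$}
\If{counter $h_j(s(y))$ of stage $j$ is below $a_j$ for some $j$}
\State the first such stage $j$ \emph{absorbs} the element and increments that counter
\State if the counters of stage $j$ now sum to $a_jM_j/4$, its period is complete; start a new one
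\Else
\State feed $y$ to a Misra--Gries table with $(128A+4)\kappa$ counters
\EndIf
\State give up if some stage $j$ has completed $R_j$ periods, or the table has done $\lfloor\tau/2\rfloor$ rounds
\EndFor
\Output the counters $\hat g$ of the Misra--Gries table
\end{algorithmic}
\end{algorithm}

Recall that a Misra--Gries table does a \emph{round} when a new item arrives and the table is full. It discards the element, decrements every counter, and frees the counters that reach zero. We regard the elements not absorbed by stages $1,\dots,j-1$ as the input of stage $j$.

\begin{proof}[Proof of Lemma~\ref{lem:sieve}]
Stage $j$ absorbs at most $a_j$ occurrences of any item in each period, and each round costs an item at most one occurrence. The first part now follows from \eqref{eq:par1}.

The counters of the stages take $\sum_jO(jM_j)=O(kB)$ bits by \eqref{eq:par2}. The table and the function $s$ also take $O(kB)$ bits. The functions $h_j$ and the bookkeeping for the periods take $O((d+\log B)\log B\log(kB))$ bits. This is $O(kB)$: use $d\le k$ if $k\le B^2$, and $d\le B$ otherwise.

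For the second part, imagine that the algorithm continues after giving up. Call an input item \emph{special} if it occurs at least $\tau$ times or shares its signature with another input item. Call the other items \emph{light}. If $3\kappa$ items shared their signatures, there would be $\kappa$ disjoint colliding pairs, which has probability at most $4^{-\kappa}\le\eta$. So we may fix $s$ and assume that there are at most $4\kappa$ special items. The light items have distinct signatures and $\sum g_y^2\le\kappa\tau^2$. In particular, at most $L_1$ light elements enter stage $1$.

\begin{claim}\label{clm:stage}
Fix an input of stage $j$ that has at most $L_j$ light elements. Then the stage completes fewer than $R_j$ periods. Except with probability $O(\eta2^{-(J-j)})$, it forwards at most $L_{j+1}$ light elements.
\end{claim}

\begin{proof}
Write $a,M,R$ for $a_j,M_j,R_j$, and let $b=4^j$. In a period, the special items account for at most $4\kappa a\le aM/8$ absorbed elements. So a complete period absorbs at least $aM/8$ light elements, and there are at most $8L_j/(aM)<R$ complete periods.

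Consider one period, and condition on where it starts. In any stretch of the input, give each light item the \emph{weight} $\min\{b,\text{its number of occurrences in the stretch}\}$. Take the longest stretch that begins with the period and has total weight at most $aM/2$. This stretch does not depend on the current $h_j$. For a set $O$ of counters, let $v(O)$ be the total weight hashed into $O$, so that $\E[v(O)]\le a|O|/2$.

Since $M\ge d_j$, we can split the counters into groups of size between $d_j$ and $2d_j$. Apply Theorem~\ref{thm:BR} with $t=12d_j$ to $v(O)/b$, for every subset $O$ of every group. Summing over the groups, we get
\begin{equation}\label{eq:excess}
v(O)\le a|O|+192\,bM\qquad\text{for every set $O$ of counters,}
\end{equation}
except with probability $M2^{-10d_j}$. By \eqref{eq:par2} and $k\le2^d$, the sum of these probabilities over the periods is $O(\eta2^{-(J-j)})$. Assume \eqref{eq:excess} in every period.

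The period ends within the stretch. This is clear if the stretch reaches the end of the input. Otherwise the stretch has weight exactly $aM/2$. If the period outlasted it, the counters would sum to at least
\[
\sum_{i\in[M]}\min\{a,v(\{i\})\}\ \ge\ aM/2-192\,bM\ >\ aM/4,
\]
which is impossible. So \eqref{eq:excess} also holds for the weights in the period itself.

Let $O_1$ be the set of counters that receive a special item in the period, and let $O_2$ be the set of the other counters that reach $a$. Only counters in $O_1\cup O_2$ forward elements, and each counter in $O_2$ absorbs $a$ light elements. If the light item $y$ occurs $z_y$ times in the period, the number of forwarded light elements is therefore at most
\[
\sum_y(z_y-b)_++v(O_1\cup O_2)-a|O_2|\ \le\ \sum_y\frac{z_y^2}{4b}+4\kappa a+192\,bM .
\]
Summing over at most $R$ periods and using \eqref{eq:par1} gives at most
\[
\frac{\kappa\tau^2}{4b}+\kappa\tau+\frac{192\cdot18}{A}L_j\ \le\ \frac{3L_j}{16}\ <\ L_{j+1}.\qedhere
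\]
\end{proof}

The input of stage $j$ depends only on $s$ and the earlier stages, so we can apply the claim for $j=1,\dots,J$ in turn. Except with probability $O(\eta)$, no stage gives up, and at most $L_{J+1}<32A\kappa\tau$ light elements reach the table. Each round decrements at least $128A\kappa$ counters of light items. So there are at most $\tau/4$ rounds, and the algorithm does not give up.
\end{proof}

\section{Streaming algorithm for a known threshold and rate}\label{sec:scan}

We now handle a threshold $T\ge16B$ that is a power of two. The subroutine reads $Q=T/B$ consecutive windows of $w$ elements each. It looks for items that occur at least $3B$ times in every window.

Let $P=Q/4$. A \emph{random part} is a set $h^{-1}(1)$, where $h:U\to[P]$ is a fresh hash function. The parameters $\kappa_1,\dots,\kappa_4=O(k)$ are fixed in the analysis.

\begin{algorithm}[H]
\caption{$\Scan(T,w)$}
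\begin{algorithmic}[1]
\Input $Q=T/B$ windows, each of length $w$
\State draw $h:U\to[P]$, set $p=1$, and create empty tables $\Main$ and $\Pilot$
\For{each window $i$}
\State draw independent random parts $V_i$ and $V'_i$
\State on this window, run the \emph{main sieve} $\Sieve(\kappa_2,B)$ on the items of $h^{-1}(p)$, the \emph{pilot sieve} $\Sieve(\kappa_2,B)$ on the items of $V_i$, and $\Alarm(\kappa_1,B)$ on the items of $V'_i$
\State count exactly the occurrences of the items in the two tables
\State delete every entry of either table whose item occurred fewer than $2B$ times in this window
\If{$p\le P$, the alarm did not ring, and $|\Pilot|\le\kappa_3$} \Comment{window $i$ is \emph{used}}
\State unless the main sieve gave up, add its items with estimate at least $2B$ to $\Main$, with counter $0$, as long as $|\Main|<\kappa_4$
\State unless the pilot sieve gave up, add a new entry to $\Pilot$ for each of its items with estimate at least $B$ (an item may have several entries)
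\State increment $p$
\EndIf
\EndFor
\Output the items of $\Main$, each with its number of occurrences since it was added
\end{algorithmic}
\end{algorithm}

Both tables always have $O(k)$ entries, so the space is $O(kB)$ bits. The returned counts never exceed the true frequencies. We call the set of used windows the \emph{schedule}. It does not depend on $h$ or on the main sieves. Moreover, whether window $i$ is used does not depend on $V_i$ or on the pilot sieve of that window.

\begin{lemma}\label{lem:scan}
Let $g$ be the frequency vector of the $Q$ windows, and suppose that $\en_T(g)\le4C_0k$. If $x$ occurs at least $3B$ times in every window, then $\Scan(T,w)$ returns $x$ with a count of at least $T$, except with probability $O(k\eta)$.
\end{lemma}

\begin{proof}
Let $g^i$ be the frequency vector of window $i$, and put $n_y=\min\{g_y/B,Q\}$. Then $\sum_i\min\{g^i_y/B,1\}\le n_y$. In particular, $y$ occurs at least $B$ times in at most $n_y$ windows, and
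\begin{equation}\label{eq:budget}
\sum_i\en_B(g^i)\ \le\ \sum_yn_y^2\ =\ Q^2\en_T(g)\ =\ O(kQ^2).
\end{equation}
Call window $i$ \emph{quiet} if $\en_B(g^i)\le c_1kP$, and \emph{loud} if $\en_B(g^i)>c_2kP$. We fix $c_1,\kappa_1,c_2,\kappa_2$ in this order, each large enough for the following facts.
\begin{enumerate}
\item[(a)] At most $Q/16$ windows are not quiet. This follows from \eqref{eq:budget}.
\item[(b)] In a quiet window, the alarm rings with probability $O(\eta)$. Indeed, by Theorem~\ref{thm:BR}, a random part has energy at most $2c_1k+128k\le\kappa_1/4$ except with probability $\eta$, and Lemma~\ref{lem:alarm} applies.
\item[(c)] In a loud window, the alarm is silent with probability $O(\eta)$. Here a random part has energy at least $c_2k/2-128k\ge C_0\kappa_1$ except with probability $\eta$.
\item[(d)] In a window that is not loud, a sieve on a random part gives up with probability $O(\eta)$, even conditioned on the part containing a given item. Here the part has energy at most $2c_2k+128k+1\le\kappa_2$ except with probability $\eta$, and Lemma~\ref{lem:sieve} applies.
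\end{enumerate}

\begin{claim}\label{clm:progress}
For a suitable $\kappa_3=O(k)$, the schedule contains $P$ of the first $Q/2$ windows, except with probability $O(\eta)$.
\end{claim}

\begin{proof}
By (a), (b), and Markov's inequality, the alarm rings in at most $Q/8$ windows, except with probability $O(\eta)$.

An entry for $y$ is added to $\Pilot$ in window $i$ only if $y\in V_i$ and $g^i_y\ge B$. It is then present at no more than $n_y$ later tests of $|\Pilot|$. So the sum of $|\Pilot|$ over all tests is at most
\[
Y=\sum_y\ \sum_{i:\,g^i_y\ge B}n_y\mathbf 1[y\in V_i].
\]
The variable $Y/Q$ is a sum of $8k$-wise independent $[0,1]$-valued terms, and its mean is $O(k)$ by \eqref{eq:budget}. Hence $Y\le\kappa_3Q/8$ except with probability $\eta$. In that case the test $|\Pilot|\le\kappa_3$ fails in at most $Q/8$ windows. At least $Q/4=P$ of the first $Q/2$ windows pass both tests.
\end{proof}

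For $i<t$, let $H_{i,t}$ be the set of items that occur at least $2B$ times in each of the windows $i,\dots,t$. Define
\[
\Lambda_t=\frac1P\sum_{\text{used }i<t}|H_{i,t}| .
\]
Given the schedule, $\Lambda_t$ bounds the expected size of $\Main$ after the deletions of window $t$. Call window $t$ \emph{safe} if it is not loud and $\Lambda_t\le c_3k$, for a constant $c_3$ that we fix next.

\begin{claim}\label{clm:safe}
The expected number of windows that are used but not safe is $O(k\eta Q)$.
\end{claim}

\begin{proof}
By (c), loud windows contribute $O(\eta Q)$. It remains to bound the probability that window $t$ is used while $\Lambda_t>c_3k$.

Fix $t$. For each $i<t$, fix a subset $H'_i\subseteq H_{i,t}$ of size $\min\{|H_{i,t}|,c_3kP\}$. Put $\mu_i=|H'_i|/P$ and $X_i=|H'_i\cap V_i|$. The part $V_i$ is independent of the earlier windows and of the decision to use window $i$. So Lemma~\ref{lem:mgf}, applied to one window at a time, gives
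\[
\E\Big[\prod_{\text{used }i<t}2^{-X_i}e^{\mu_i/4}\Big]\le1 .
\]
If $\Lambda_t>c_3k$, then the $\mu_i$ of the used windows sum to at least $c_3k$. For large enough $c_3$, Markov's inequality yields
\begin{equation}\label{eq:pilot}
\Pr\Big[\Lambda_t>c_3k\text{ and }\sum_{\text{used }i<t}X_i\le\kappa_3\Big]\le2^{\kappa_3}e^{-c_3k/4}\le\eta .
\end{equation}

Suppose that $i<t$ is used and $y\in H_{i,t}\cap V_i$. If the pilot sieve of window $i$ does not give up, its estimate for $y$ is at least $B$. The pair $(i,y)$ then contributes its own entry to $\Pilot$ at the test in window $t$. If that sieve gives up, call the pair \emph{lost}. A given pair is lost with probability $O(\eta/P)$. This follows from (c) if window $i$ is loud, and from (d) otherwise.

If window $t$ is used and no pair is lost for $t$, then $\sum_{\text{used }i<t}X_i\le\kappa_3$. By \eqref{eq:pilot}, the expected number of used windows with $\Lambda_t>c_3k$ is therefore at most
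\[
\eta Q+O(\eta/P)\sum_{i<t}|H_{i,t}|\ \le\ \eta Q+O(\eta/P)\sum_yn_y^2\ =\ O(k\eta Q).\qedhere
\]
\end{proof}

We can now finish the proof. Let $t$ be the used window in which $p=h(x)$. By Claim~\ref{clm:progress}, it exists and $t\le Q/2$, except with probability $O(\eta)$. The value $h(x)$ is uniform in $[P]$ and independent of the schedule. So by Claim~\ref{clm:safe}, window $t$ is safe except with probability $O(k\eta)$.

Condition on the schedule and on $h(x)$, with $t$ safe. By (d), the main sieve of window $t$ gives up with probability $O(\eta)$. Otherwise its estimate for $x$ is at least $2B$.

It remains to check that there is room for $x$. Let $p_i$ be the value of $p$ in window $i$. An item $y$ is in $\Main$ after the deletions of window $t$ only if
\[
h(y)\in\{p_i:\ i<t\text{ is used and }y\in H_{i,t}\}.
\]
These events, one for each $y\ne x$, are $8k$-wise independent, and their probabilities sum to at most $\Lambda_t\le c_3k$. So except with probability $\eta$, at most $2c_3k+128k$ of them occur. Let $\kappa_4$ exceed this number by the maximum size of the output of a sieve. Then $x$ is added. It is never deleted, and its final count is at least $3B\cdot Q/2\ge T$.
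\end{proof}

\section{Streaming algorithm for detecting all $\ell_2$ heavy hitters}\label{sec:all}

The full algorithm keeps a threshold $T$ and a table $\Master$. Every occurrence of an item in $\Master$ increments its counter. The subroutines read all elements, including those of items in $\Master$. To \emph{merge} the output of a subroutine, we insert each returned item that is not in $\Master$ and has a returned count of at least $T$, and we initialize its counter to that count. The set of items in $\Master$ changes only between calls to subroutines, so no occurrence is counted twice.

\begin{algorithm}[H]
\caption{Frequency estimates for even items}\label{alg:all}
\begin{algorithmic}[1]
\State set $T=1$ and let $\Master$ be empty
\Loop \Comment{each iteration is a \emph{phase}}
\If{$T<16B$}
\State run $\Sieve(4k,T)$ on the next elements until it gives up, and merge its output
\Else
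\For{$w=1,2,4,\dots$} \Comment{each iteration is a \emph{run}}
\State run $\Scan(T,w)$ and $\Alarm(4k,T)$ on the next $wT/B$ elements
\State merge the output of the scan
\State leave the for loop if the alarm rang or $|\Master|>2k$
\EndFor
\EndIf
\Repeat
\State double $T$, and delete the entries of $\Master$ whose counters are below $T$
\Until{$|\Master|\le2k$}
\EndLoop
\Output when the stream ends, merge the current output of the running sieve or scan, and return $\Master$ as $\hat f$
\end{algorithmic}
\end{algorithm}

In parallel, we count exactly for as long as the stream has at most $2k$ distinct items. If this is still true at the end, we return the exact counts instead. The space is $O(kB)$ bits, and $0\le\hat f\le f$ always holds.

For the analysis, put $\Delta=\Vert f_{-k}\Vert_2/\sqrt k$. We may assume that there are more than $2k$ distinct items, so $\Delta\ge1$. At most $2k$ items have $f_y\ge\Delta$. Let $T^*$ be the power of two with $\Delta\le T^*<2\Delta$.

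\begin{lemma}\label{lem:threshold}
Except with probability $O(\eta)$, the threshold never exceeds $T^*$.
\end{lemma}

\begin{proof}
When $T=T^*$, every item that remains in $\Master$ after the deletions, or is added later, has frequency at least $\Delta$. So $|\Master|\le2k$, and the size of $\Master$ cannot cause $T^*$ to be doubled. Condition on the position where the phase with $T=T^*$ starts, if there is one.

If $T^*<16B$, the rest of the stream has energy at most $2k$ at scale $T^*$. By Lemma~\ref{lem:sieve}, the sieve gives up with probability $O(\eta)$.

Otherwise, let $g'_1,g'_2,\dots$ be the frequency vectors of the successive runs, with the $k$ most frequent items of the whole stream removed. They are nonnegative and their sum is at most $f_{-k}$, so $\sum_r\Vert g'_r\Vert_2^2\le k\Delta^2$. By Lemma~\ref{lem:alarm}, the probability that any alarm of this phase rings is at most
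\[
\sum_r\left(\frac{\Vert g'_r\Vert_2^2}{4k(T^*)^2}\right)^{4k}\le\left(\sum_r\frac{\Vert g'_r\Vert_2^2}{4k(T^*)^2}\right)^{4k}\le4^{-4k}\le\eta .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:loss}
Let $x$ be a $B$-even item of the stream. Except with probability $O(k\eta)$, we have $f_x-\hat f_x=O(\Delta)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:threshold}, it suffices to bound the occurrences of $x$ that are lost at thresholds $T\le T^*$. For each value of $T$, the deletion step loses fewer than $T$ occurrences. A phase with $T<16B$ loses at most $2T$, by the first part of Lemma~\ref{lem:sieve} and the rule for merging. These losses sum to $O(T^*)$.

Now consider a phase with $T\ge16B$. Let $w_x$ be the power of two with $8B\le\lambda_xw_x<16B$. Since $x$ is $B$-even, it occurs at least $3B$ times in every window of length $w\ge w_x$. Call a completed run with $w\ge w_x$ a \emph{miss} if its alarm is silent and $x$ is not in $\Master$ after the merge.

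Conditioned on the past, a run is a miss with probability at most $\eta'=O(k\eta)$. This follows from Lemma~\ref{lem:alarm} if the run has energy more than $4C_0k$ at scale $T$, and from Lemma~\ref{lem:scan} otherwise. After a run with $w\ge w_x$ that is not a miss, either the phase ends, or $x$ is counted exactly for the rest of the phase.

So if the phase has $F$ misses, all its uncounted occurrences of $x$ lie in the runs with $w\le2^Fw_x$. These runs cover fewer than $2^{F+1}w_xT/B$ consecutive positions. By evenness, they contain at most $48T2^F+B\le49T2^F$ occurrences of $x$. Moreover, $\Pr[F\ge j]\le(\eta')^j$ for every $j$.

Write $T=T^*2^{-e}$. Except with probability $\sum_{e\ge0}(\eta')^{\lfloor e/2\rfloor+1}=O(\eta')$, every such phase has $F\le e/2$. The total loss in these phases is then at most $\sum_{e\ge0}49T^*2^{-e/2}=O(T^*)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:even}]
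Items with $f_x<\Delta$ have error below $\Delta$ in any case. Apply Lemma~\ref{lem:loss} to the at most $2k$ other even items. The total failure probability is $O(k^2\eta)\le2^{-d}$, because $k\le2^d$ and $d$ exceeds a large constant. This gives error $C\Vert f_{-k}\Vert_2/\sqrt k$ for an absolute constant $C$.

To remove $C$ and to meet our conventions on $k$ and $B$, increase both parameters by constant factors. This only decreases $\Vert f_{-k}\Vert_2$, and a $B$-even item stays even when $B$ grows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Run the algorithm of Theorem~\ref{thm:even} with
\[
k=\lceil100/\epsilon+\log(3/\delta)\rceil,\qquad B=\lceil5\ln(6n^3/\delta)\rceil .
\]
In parallel, run the sketch of Alon, Matias, and Szegedy \cite{AMS99}. It uses $O(\log(1/\delta)\log n)$ bits and, with probability at least $1-\delta/3$, returns $\nu$ with $\Vert f\Vert_2\le\nu\le1.1\Vert f\Vert_2$ at the end of the stream. Report the items with $\hat f_x\ge0.8\sqrt\epsilon\,\nu$. The total space is $O(kB)$, as claimed.

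The positions of each heavy hitter form a uniformly random set. By Lemma~\ref{lem:even}, all heavy hitters are $B$-even with probability at least $1-\delta/3$. Fix a stream for which this holds. Except with probability $2^{-\min\{k,B\}}\le\delta/3$, every heavy hitter has
\[
\hat f_x\ge f_x-0.1\sqrt{\epsilon F_2}\ge0.9\sqrt{\epsilon F_2},
\]
and so it is reported. Conversely, every reported item has $f_x\ge\hat f_x\ge0.8\sqrt{\epsilon F_2}$, so it is an $\epsilon/2$-heavy hitter. \qed

\section{Lower bound}

In this section we prove Theorem~\ref{thm:lower}. Let the algorithm use $S$ bits.

The first term is the size of the answer. Let $k=\lfloor1/\epsilon\rfloor\le n$, and present a uniformly random set of $k$ items, once each, in random order. All of them are $\epsilon$-heavy, so a correct output is exactly this set. After fixing the coins, we get $2^S\ge0.9\binom{|U|}k\ge0.9\,n^k$.

It remains to prove $S=\Omega(\log(1/\delta)\log n)$. We may assume that $n$ and $1/\delta$ exceed a large constant. We may also assume $1/\epsilon\le\log(1/\delta)=O(\log n)$, since otherwise the first term dominates.

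We will make the heaviness of one item depend on the second moment of the rest of the stream. The use of repeated tuples at many scales is from \cite{BZ25}. Planting in only some of the positions, to gain a factor of $\log(1/\delta)$, is from \cite{KPW21,SWZ26}. We give the argument in full because our instances must be partially random order streams and must tolerate the factor $256$. We start with a form of Jayram's inequality \cite{Jay09}.

\begin{lemma}\label{lem:hellinger}
Let $L_1,\dots,L_r$ be nonnegative variables adapted to a filtration, each with conditional mean $1$ given the past. Then $\Pr[L_1\cdots L_r<1/2]\le12\sum_i\E(\sqrt{L_i}-1)^2$.
\end{lemma}

\begin{proof}
Let $G(z)=(1-\sqrt z)_+^2$, and suppose $\E L=1$. If $z\ge1$, then $G(zL)\le(\sqrt L-1)^2$. If $z<1$, then
\[
\E\,G(zL)\le\E(1-\sqrt{zL})^2=G(z)+\sqrt z\,\E(\sqrt L-1)^2 .
\]
By induction, $\E\,G(L_1\cdots L_r)\le\sum_i\E(\sqrt{L_i}-1)^2$. Now use $G(1/2)>1/12$.
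\end{proof}

\paragraph{The null stream.}
Let $m\in(n/4,n/2]$ be a power of two, and fix an item $x_0$. Draw $X_1,\dots,X_m$ independently and uniformly from $U\setminus\{x_0\}$. Insert $\lceil\sqrt{40\epsilon m}\rceil$ copies of $x_0$ at uniformly random positions.

The $X_i$ have expected second moment at most $2m$, so it is at most $20m$ with probability at least $0.9$. Except with probability $o(1)$, no item occurs $n^{0.1}$ times among them. When both events hold, $x_0$ is the only $\epsilon$-heavy hitter, and the stream is a partially random order stream. Hence $x_0$ is reported with probability at least $0.7$.

\paragraph{Choosing a scale.}
Let $\omega$ consist of the coins of the algorithm and the positions of $x_0$. Let $M_e$ be the memory state just after $X_e$ is read. For $m/2<e\le m$ and a power of two $\ell\in[m^{3/4},m^{7/8}]$, define
\[
\iota(e,\ell)=I\left(M_e;\,X_{e-\ell+1},\dots,X_{e-\ell/2}\ \middle|\ X_1,\dots,X_{e-\ell},\,\omega\right).
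\]
For fixed $e$, these are different terms of one chain rule, so $\sum_\ell\iota(e,\ell)\le S$. There are $\Omega(\log n)$ values of $\ell$. By averaging, there are an $\ell$ and a residue class modulo $\ell$ such that $\iota(e,\ell)$ has average $O(S/\log n)$ over the indices $e\in(m/2,m]$ in that class.

Put $q=m/\ell$. These indices are the right ends of $q/2$ consecutive \emph{segments} of length $\ell$.

\paragraph{The planted streams.}
Let $C=2^{18}$. Divide the first half of each segment into $q/(2C)$ slots of length $s=Cm/q^2$. Draw an independent uniform tuple $Y\in(U\setminus\{x_0\})^s$. To \emph{plant} in a segment is to overwrite a uniformly random slot of it with $Y$.

Let $R$ be the power of two with $\frac18\log(1/\delta)<R\le\frac14\log(1/\delta)$, and group the segments into $R$ blocks of equal size. For $D\subseteq[R]$ with $|D|\ge R/2$, let $\Pr_D$ be the distribution obtained by planting in every segment of the blocks in $D$.

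Under $\Pr_D$, the tuple $Y$ occurs at least $q/4$ times, so $F_2\ge sq^2/16=2^{14}m$. Since $f_{x_0}^2\le41\epsilon m$, the item $x_0$ is not an $\epsilon/256$-heavy hitter. Except with probability $2^{-n^{\Omega(1)}}\le\delta$, no item occurs $n^{0.1}$ times in $Y$ or among the $X_i$. Every item other than $x_0$ then has frequency at most $(q+1)n^{0.1}<\sqrt{\epsilon m}$, so there is no $\epsilon$-heavy hitter at all. Any ordering of such a multiset is a partially random order stream. Therefore
\begin{equation}\label{eq:planted}
\Pr{}_D[x_0\text{ is reported}]\le2\delta .
\end{equation}

\paragraph{Comparing the distributions.}
Given $\omega$ and $Y$, the states at the segment boundaries, followed by the output, form a Markov chain under each of our distributions. For the segment ending at $e$, let $L_e$ be the likelihood ratio of its transition from $M_{e-\ell}$ to $M_e$, planted versus null. Expectations below are under the null distribution.

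Squared Hellinger distance is at most relative entropy, and relative entropy is convex. So $\E(\sqrt{L_e}-1)^2$ is at most the average, over the slots, of the mutual information between $M_e$ and the slot given $M_{e-\ell}$ and $\omega$. The slots are independent, and the earlier input affects $M_e$ only through $M_{e-\ell}$. Hence
\[
\E(\sqrt{L_e}-1)^2\le\frac{2C}{q}\,\iota(e,\ell),\qquad\text{and so}\qquad\sum_e\E(\sqrt{L_e}-1)^2=O(S/\log n).
\]
Call a block \emph{blind} if the product of its ratios $L_e$ is at least $1/2$. By Lemma~\ref{lem:hellinger}, the expected number of blocks that are not blind is $O(S/\log n)$.

Suppose that $S\le c'R\log n$ for a small enough constant $c'$. Then at least $R/2$ blocks are blind with probability at least $0.9$. So with null probability at least $1/2$, this happens and $x_0$ is also reported. There are at most $2^R$ possibilities for the set of blind blocks. Hence for some fixed $D$ with $|D|\ge R/2$, with null probability at least $2^{-R}/2$, the blind blocks are exactly $D$ and $x_0$ is reported.

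On this event, the likelihood ratio of the whole chain under $\Pr_D$ is at least $2^{-R}$. It follows that
\[
\Pr{}_D[x_0\text{ is reported}]\ \ge\ 4^{-R}/2\ \ge\ \sqrt\delta/2\ >\ 2\delta,
\]
which contradicts \eqref{eq:planted}. Thus $S=\Omega(R\log n)=\Omega(\log(1/\delta)\log n)$. \qed

\end{document}
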